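\documentclass[preprint,aps,12pt,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\begin{document}
\title{Top quark pair production via photon collisions in the littlest Higgs
model with T-parity: the complete one-loop correction at order $v^2/f^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the complete one-loop correction of order $v^2/f^2$ to
$\gamma\gamma\to t\bar t$ in the littlest Higgs model with T-parity, for all
photon helicities. The loops of heavy particles are obtained in closed form, and
those on the top line are bounded for all mirror masses and mixings. We add the
Standard Model loops with shifted couplings, which were previously omitted
although they are of the same order. At threshold we evaluate every integral
analytically. There the omitted terms can be ten times larger than the heavy
loops. The total relative correction lies between $-29$ and $+44$ times
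$m_t^2/(16\pi^2f^2)$, and changes sign near $x_L=1/2$. We also show that the $++$
and $--$ modes receive equal corrections, contrary to an earlier result.
\end{abstract}
\maketitle

\section{Introduction}
\noindent Precise measurements of top-quark production are among the main goals
of a linear collider such as the ILC. In its photon mode \cite{ginz} the reaction
$\gamma\gamma\to t\bar t$ is pure QED at tree level, so every other interaction
of the top quark enters through loops. The weak loops of the Standard Model (SM)
are known \cite{DDS,LYZZ} and reach about $-10\%$ near threshold. The threshold
region has gained interest from the pseudoscalar excess seen at the LHC
\cite{CMS}, and polarized photon collisions are again being studied
\cite{recent}.

The littlest Higgs model with T-parity (LHT) \cite{LH,LHT} makes the Higgs boson
a pseudo-Goldstone boson of a symmetry broken at a scale $f$. It affects
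$\gamma\gamma\to t\bar t$ in two ways. It supplies heavy gauge bosons, mirror
quarks and top partners that run in loops. It also shifts the couplings of the
top quark to $h$, $Z$ and $W$ by terms of order $v^2/f^2$.

Yang \cite{yang} computed the first effect numerically. That work singles out the
$--$ photon mode, with a correction of about $-1\%$, and it drops the
$\mathcal O(v^2/f^2)$ terms in the Feynman rules. However, the heavy loops
themselves decouple as $1/f^2$, so the second effect is of the same order. The
idea that shifted top couplings act on pair production through weak loops has
been used for the LHC in Ref.~\cite{MS}. Related heavy LHT loops are known for
the $gt\bar t$ vertex \cite{gtt} and for lepton dipoles \cite{AIJ}. We know of no
treatment of $\gamma\gamma\to t\bar t$ that includes both effects.

In this paper we obtain the whole correction, Eq.~(\ref{main}), with explicit
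dependence on the LHT parameters. It contains three loop functions that depend
only on SM inputs and kinematics. We evaluate them at threshold by means of a
formula, Eq.~(\ref{master}), that holds for arbitrary masses in the loop. Above
threshold we leave them as Feynman integrals.

Sec.~II collects the couplings. Sec.~III derives the correction, Sec.~IV gives
bounds and numbers, and Sec.~V concludes. The loop integrals are computed in the
Appendix.

\section{A brief review of the LHT model}
\noindent We use the $SU(5)/SO(5)$ model of Refs.~\cite{HMNP,blanke}, with the
same spectrum as Ref.~\cite{yang}. Thus the extra fermions that complete the
$SO(5)$ multiplets are decoupled, and no operators are added at the cutoff. Let
$v=246$ GeV be fixed by $G_F$, and put
\begin{equation}
\xi=\frac{v^2}{f^2},\qquad \zeta=\frac{m_t^2}{16\pi^2f^2},\qquad
x\equiv x_L=\frac{\lambda_1^2}{\lambda_1^2+\lambda_2^2},
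\end{equation}
where $\lambda_{1,2}$ are the top-sector Yukawa couplings. The leading heavy
masses are
\begin{equation}
M_{W_H}=M_{Z_H}=gf,\quad M_{A_H}=\frac{g'f}{\sqrt5},\quad
m_{T_-}=\frac{m_tf}{v\sqrt x},\quad m_{T_+}=\frac{m_{T_-}}{\sqrt{1-x}} .
\end{equation}
The mirror doublets $(u_H^i,d_H^i)$ have free masses $M_i\propto f$. At the next
order $M_{W_H}$ and $m_{u_H^i}$ acquire a factor $1-\xi/8$.

With $\vartheta=\langle h\rangle/(\sqrt2f)$ and $v=\sqrt2f\sin\vartheta$, the
T-even mass terms are \cite{HMNP}
\begin{equation}\label{mass}
-\mathcal L=\lambda_1\big(v\cos\vartheta\,\bar u_L+f\cos^2\vartheta\,\bar U_L\big)u_R
+\lambda_2f\,\bar U_LU_R+{\rm h.c.}
\end{equation}
The sines of the left and right mixing angles are $s_L\simeq xv/f$ and
$s_R\simeq\sqrt x$. They obey $m_{T_-}s_L=m_ts_R$, and we write $c_L^2=1-s_L^2$.
The determinant and trace give
$m_tm_{T_+}=\lambda_1\lambda_2fv\cos\vartheta$ and
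$m_t^2+m_{T_+}^2=(\lambda_1^2+\lambda_2^2)f^2[1+\mathcal O(\xi^2)]$. The Higgs
couplings $\kappa_X=v\,\partial\ln m_X/\partial\langle h\rangle$ are therefore
(see also \cite{CTY})
\begin{gather}
\kappa_t=1-c_t\xi,\qquad c_t=\tfrac34-x(1-x),\nonumber\\
\kappa_W=1-\tfrac14\xi,\qquad \kappa_{T_+}=-x(1-x)\xi,\qquad
\kappa_{W_H}=\kappa_{u_H}=-\tfrac14\xi. \label{kappa}
\end{gather}
Differentiating Eq.~(\ref{mass}) also gives the couplings of $t_L$ and $t_R$ to
$hT_+$,
\begin{equation}\label{htT}
y_L=\frac{m_t}{v}\sqrt{\frac{x}{1-x}},\qquad y_R=-(1-x)\frac{m_t}{f}.
\end{equation}
The vector couplings are listed in Table~\ref{coup}. The Yukawa couplings of the
scalar triplet $\Phi$ to the top quark vanish at least as fast as $v/f$.

\begin{table}[htbp]
\caption{Couplings $\gamma^\mu(g_LP_L+g_RP_R)$ of the top quark
\cite{HMNP,blanke}, up to an overall sign in each column. Here
$V_i=(V_{Hu})_{i3}$ and $g_Z=g/c_W$. The T-odd entries are given at leading
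order. All quarks lighter than the top are taken massless, so the CKM matrix
drops out.}
\label{coup}
\begin{tabular}{c|ccccccc}\hline
 &$Zt$&$Wb$&$ZT_+$&$W_Hd_H^i$&$Z_Hu_H^i$&$A_Hu_H^i$&$A_HT_-$\\\hline
$g_L$&$g_Z(\frac12c_L^2-\frac23s_W^2)$&$gc_L/\sqrt2$&$g_Zs_Lc_L/2$&
$gV_i/\sqrt2$&$gV_i/2$&$g'V_i/10$&$2g's_L/5$\\
$g_R$&$-\frac23g_Zs_W^2$&0&0&0&0&0&$2g's_R/5$\\\hline
\end{tabular}
\end{table}

\section{Top quark pair production via $\gamma\gamma$ collision at order $v^2/f^2$}
\noindent Let $\sigma$ be the Born cross section, summed over top spins. Let
$\delta\sigma$ be the difference between the LHT and SM one-loop cross sections
at equal $\alpha$, $G_F$ and SM masses. We use the unitary gauge and on-shell
renormalization. The photon self-energy then cancels against the charge
counterterm. Photon and gluon corrections are the same in both models. Two
classes of diagrams remain:
\begin{itemize}
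\item one boson loop on the top line, with the photons attached in all ways;
\item $s$-channel $h$ or $Z$ exchange, coupled to the photons through a closed
loop.
\end{itemize}
We expand in $1/f$ at fixed $\gamma\gamma$ energy $\sqrt{\hat s}$. This assumes
that $\sqrt{\hat s}$ is well below the pair thresholds of the new charged
particles.

At the collider the subprocess is folded with the photon luminosities \cite{ginz},
\begin{equation}\label{fold}
\sigma(s)=\sum_{\lambda,\lambda'=\pm}\int dz\,\frac{dL_{\lambda\lambda'}}{dz}\,
\hat\sigma_{\lambda\lambda'}(z^2s).
\end{equation}
The weights are nonnegative. A pointwise bound on the relative correction
therefore holds for every spectrum and every circular polarization.

\medskip\noindent(I) \emph{Polarization modes.}
A one-loop diagram on the top line contains a single species of internal fermion.
All couplings of the top to the $i$th mirror doublet carry the same factor $V_i$
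\cite{blanke}, whose phase cancels between the two vertices. The same is true of
the CKM phases. The closed loops contain only real, diagonal couplings. Hence the
one-loop amplitude is CP invariant for any $V_{Hu}$ and $V_{Hd}$. CP reverses
both photon helicities, and Bose symmetry exchanges them. So, without any
expansion in $1/f$,
\begin{equation}\label{CP}
\delta\hat\sigma_{++}=\delta\hat\sigma_{--},\qquad
\delta\hat\sigma_{+-}=\delta\hat\sigma_{-+}.
\end{equation}
These are the relations noted for the SM in Ref.~\cite{DDS}. We label equal and
opposite helicities by $J=0$ and $J=2$.

The P-odd part of the amplitude is also C-odd. Since two photons are C-even, its
interference with the Born amplitude is odd in $\cos\theta$, where $\theta$ is
the scattering angle. We symmetrize in $\cos\theta$ and drop this part.

\medskip\noindent(II) \emph{Heavy loops on the top line.}
These loops can be expanded in local, QED-invariant operators. By
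Table~\ref{coup} and Eqs.~(\ref{htT}) and (\ref{gold}), all their couplings are
at most of order one, and each chirality flip costs a factor of order $m_t$.
Operators of dimension above six thus contribute beyond order $1/f^2$, as do all
$\Phi$ loops on the top line. After renormalization, the Dirac equation and
$\partial^\mu F_{\mu\nu}=0$ reduce the remaining operators to an anomalous
magnetic moment $a=\delta(g_t-2)/2$. Part (III) of the Appendix gives
$a=\zeta\mathcal A$, where $\mathcal A=\mathcal A_H+\mathcal A_T$ and
\begin{align}
\mathcal A_H&=\sum_i|V_i|^2\Big[\frac34\,\mathcal C\Big(\frac{M_i^2}{M_{W_H}^2}\Big)
-\frac1{20}\,\mathcal N\Big(\frac{M_i^2}{M_{A_H}^2}\Big)\Big],\nonumber\\
\mathcal A_T&=-x+\frac{x^2}{3}+\frac{4x}{5}\,
\mathcal T\Big(\frac{m_{T_-}^2}{M_{A_H}^2}\Big).\label{A}
\end{align}
The three functions are elementary:
\begin{equation}\label{CNT}
\{\mathcal C,\mathcal N,\mathcal T\}(y)=\Big\{\frac23,\frac56,\frac16\Big\}
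+3\int_0^1dw\,\frac{\{w^3,\ w^2(1-w),\ w(1-w)(2-w)\}}{w+y(1-w)} .
\end{equation}

We next need the effect of $a$ in each mode. Let $p,p'$ be the $t,\bar t$
momenta, $\beta$ their velocity and $q=\frac23e$. Choose polarizations
$\varepsilon_i$ transverse to the beams, and write
\begin{gather*}
\langle X\rangle=\bar u(p)Xv(p'),\quad e_i=\slashed\varepsilon_i,\quad
\omega_i=\slashed k_ie_i,\quad \eta_i=2\varepsilon_i\cdot p,\quad t_i=2k_i\cdot p,\\
N=\frac1{t_1}+\frac1{t_2}=\frac{4}{\hat s(1-\beta^2\cos^2\theta)},\qquad
|\eta_i|^2=\tfrac12\hat s\beta^2\sin^2\theta .
\end{gather*}
The photon vertex is $q(e_i+a\omega_i/2m_t)$. With $T=-\mathcal M$, the Born term
and the term linear in $a$ are
\begin{align}
T_0&=-q^2\big\langle(\eta_1+\omega_1)e_2/t_1+(\eta_2+\omega_2)e_1/t_2\big\rangle,\nonumber\\
T_a&=-\frac{aq^2}{2m_t}\big\langle N(\eta_2\omega_1+\eta_1\omega_2)
+2\omega_1\omega_2/t_1+2\omega_2\omega_1/t_2\big\rangle .
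\end{align}
For $J=2$ the vector $\varepsilon_1=\varepsilon_2$ is null. Then
$T_0=-q^2N\eta_1\langle e_1\rangle$ and
$T_a=aT_0+aq^2N\eta_1^2\langle1\rangle/2m_t$. The spin sums are
$\sum|\langle e_1\rangle|^2=2(\hat s-|\eta_1|^2)$ and
$\sum\langle1\rangle\langle e_1\rangle^*=-4m_t\eta_1^*$.

For $J=0$ take $\varepsilon_2=\varepsilon_1^*$. Both $\omega_i$ satisfy
$\omega_i=\omega_iP$ with the same chiral projector $P$. The component of
chirality $P'=1-P$ obeys the equation of scalar QED, so
\[
T_0=q^2(2-N|\eta_1|^2)\langle P'\rangle/m_t=2q^2m_tN\langle P'\rangle .
\]
Here $\sum|\langle P'\rangle|^2=\hat s-2m_t^2$, and
$\sum\langle XP\rangle\langle P'\rangle^*=-m_t^2\,{\rm tr}(XP)$ for any even
product $X$ of Dirac matrices. Also ${\rm tr}\,\omega_i=0$ and
${\rm tr}\,\omega_1\omega_2=2\hat s$. The relative corrections are therefore
$a\nu_J$, with
\begin{equation}\label{nu}
\nu_0=\frac{4}{1+\beta^2},\qquad \nu_2=\frac{4}{2-\beta^2\sin^2\theta},\qquad
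2\le\nu_J\le4 .
\end{equation}

\medskip\noindent(III) \emph{Light loops on the top line.}
Consider a fermion of mass $\mu m_t$ and a boson of mass $Mm_t$. Part (I) of the
Appendix shows that their loop gives the relative correction
\begin{equation}\label{loop}
\frac1{8\pi^2}\Big[\frac{g_L^2+g_R^2}{2}R_o^V+\mu g_Lg_RR_e^V
-\frac{y_L^2+y_R^2}{2}R_o-\mu y_Ly_RR_e\Big],
\end{equation}
apart from a contact term for the $W$, which we include in (IV). The four
functions $R$ do not depend on the couplings. For a scalar boson $g_{L,R}=0$. For
a vector boson the $y$'s describe its longitudinal part:
\begin{equation}\label{gold}
y_L=(\mu g_L-g_R)/M,\qquad y_R=(\mu g_R-g_L)/M .
\end{equation}
Now insert $y_L=y_R=\kappa_tm_t/v$ for $h$, and Table~\ref{coup} with
$c_L^2=1-x^2\xi$ for $Z$ and $W$. The term linear in $\xi$ is
$\zeta[4c_tS_h-2x^2(S_Z+S_W)]$, where
\begin{gather}
S_h=\big[R_o+R_e\big]_{ht},\qquad S_W=\big[M^2R_o^V-R_o\big]_{Wb},\nonumber\\
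S_Z=\big[M^2R_o^V-\tfrac43s_W^2M^2(R_o^V+R_e^V)-2(R_o-R_e)\big]_{Zt}.\label{S}
\end{gather}

\medskip\noindent(IV) \emph{The $s$ channel.}
Put $\tau_X=4m_X^2/(\hat s+i0)$ and $\mathcal F=\arcsin^2\tau^{-1/2}$. The
standard two-photon triangles \cite{SVVZ,DDS} are
\begin{gather*}
A_0=\tau(\tau\mathcal F-1),\qquad A_{1/2}=2\tau[1+(1-\tau)\mathcal F],\\
A_1=-2-3\tau-3\tau(2-\tau)\mathcal F,\qquad A_P=2\tau\mathcal F .
\end{gather*}
For heavy particles they tend to $\frac13$, $\frac43$, $-7$ and $2$. They
contribute only for $J=0$:
\begin{equation}\label{Ts}
T_s=\frac{\alpha m_t\hat s}{4\pi v^2}\Big\{\Big[\frac{\kappa_tF_h}{m_h^2-\hat s}
+\frac{c_L^2A_0(\tau_W)}{2M_W^2}\Big]\langle1\rangle
-\frac{c_L^2F_Z}{\hat s}\langle P'-P\rangle\Big\}.
\end{equation}
Here $F_h=\sum_X\kappa_XN_cQ_X^2A_{{\rm spin}(X)}(\tau_X)$, and the explicit
$A_0$ term is the $W$ contact term. Eq.~(\ref{kappa}) shifts $\kappa_tF_h$ by
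$\xi\mathcal H$, with
\begin{equation}
\mathcal H=-(c_t+\tfrac14)A_1(\tau_W)-\tfrac83c_tA_{1/2}(\tau_t)
+\tfrac74-\tfrac43-\tfrac{16}9x(1-x)+\frac{\kappa_{\Phi^+}+4\kappa_{\Phi^{++}}}{3\xi}.
\end{equation}
The last four terms come from $W_H$, the three $u_H^i$, $T_+$ and $\Phi$. The
couplings $\kappa_\Phi=\mathcal O(\xi)$ are inputs fixed by the scalar potential.

With the electromagnetic current conserved, a fermion contributes
$2I_3N_cQ^2(A_P-2)$ to $F_Z$, where $I_3$ measures its axial coupling to $Z$. For
the top $2I_3=c_L^2$. Heavy fermions are negligible, since both their axial
couplings and $A_P-2$ are $\mathcal O(1/f^2)$. The massless fermions have
$\sum2I_3N_cQ^2=-\frac43$. Hence $F_Z=\frac43[c_L^2(A_P(\tau_t)-2)+2]$.

By the spin sums in (II), $\langle1\rangle$ and $\langle P'-P\rangle$ interfere
with $\langle P'\rangle$ to give $\hat s\beta^2$ and $\hat s$. The relative
correction is thus $\zeta\mathcal X_J$, with $\mathcal X_2=0$ and
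\begin{equation}\label{X}
\mathcal X_0=\frac{2(1-\beta^2\cos^2\theta)}{1-\beta^4}\,{\rm Re}\Big\{
6x^2[A_P(\tau_t)-1]+\frac94\hat s\beta^2\Big[\frac{\mathcal H}{m_h^2-\hat s}
-\frac{x^2A_0(\tau_W)}{2M_W^2}\Big]\Big\}.
\end{equation}

\medskip\noindent(V) \emph{The complete correction.}
Adding (II)--(IV), we find at order $1/f^2$
\begin{equation}\label{main}
\boxed{\ \frac{d\,\delta\hat\sigma_J}{d\hat\sigma_J}=\frac{m_t^2}{16\pi^2f^2}
\Big[\nu_J\mathcal A+\big(3-4x+4x^2\big)S_h-2x^2(S_Z+S_W)+\mathcal X_J\Big].\ }
\end{equation}
The mirror masses and mixings enter only through $\mathcal A_H$.

\section{Numerical results}
\noindent We take $m_t=172.5$ GeV, $m_h=125.2$ GeV, $M_Z=91.19$ GeV,
$M_W=80.37$ GeV and $s_W^2=0.231$. Then
$\zeta=1.88\times10^{-4}\,({\rm TeV}/f)^2$. All numbers below follow by
substitution into the closed formulas.

We begin with the heavy loops on the top line. The functions (\ref{CNT}) decrease
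with $y$, and
\[
\tfrac23<\mathcal C<\tfrac53,\qquad \tfrac56<\mathcal N<\tfrac43,\qquad
\tfrac16<\mathcal T<\tfrac16+2/y .
\]
Since $\sum_i|V_i|^2=1$ and $m_{T_-}^2/M_{A_H}^2>19/x$, it follows that
\begin{equation}\label{bA}
\tfrac{13}{30}<\mathcal A_H<\tfrac{29}{24},\qquad -\tfrac8{15}<\mathcal A_T<0 .
\end{equation}
By Eqs.~(\ref{fold}) and (\ref{nu}), their folded contribution obeys
\begin{equation}\label{bheavy}
-\tfrac25\,\zeta<(\delta\sigma/\sigma)_{\rm heavy}<\tfrac{29}{6}\,\zeta
\end{equation}
in every collision mode, for all $x$, $M_i$ and $V_{Hu}$. Also, no change of the
mirror parameters can move the \emph{complete} folded correction by more than
$3.1\,\zeta$.

At $f=500$ GeV, the value used in Ref.~\cite{yang}, the interval (\ref{bheavy})
runs from about $-0.03\%$ to $+0.36\%$. Our mirror contribution is positive and
saturates at large $M_i$. We do not reproduce the negative contribution, growing
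with $M_3$, reported there. The expansion in $1/f$ is only rough at such a low
scale, but two points of disagreement do not rely on it. First, Eq.~(\ref{CP})
excludes a preferred $--$ mode. Second, with the leading-order masses and
couplings, the unexpanded mirror loops at threshold tend to
$+\frac{11}{6}\zeta$ as $M_i\to\infty$, for any $M_{W_H}/m_t$ (see the Appendix).

We turn to the complete correction at threshold. Only $J=0$ survives as
$\beta\to0$, so the result applies to the $++$, $--$ and unpolarized modes. There
$\nu_0=4$ and $\mathcal X_0=6(\pi^2-2)x^2$. The light loops follow from
Eqs.~(\ref{S}) and (\ref{master}) and are listed in Table~\ref{light}.

\begin{table}[htbp]
\caption{Real parts of the threshold integrals (\ref{ints}). The columns $C,D$
show $C_F,D_F$ for $h$ and $Z$, and $C_B,D_B$ for $W$.}\label{light}
\begin{tabular}{c|cccccc|c}\hline
loop&$\mu$&$\rho_F$&$M^2$&$Y$&$C$&$D$&$S$\\\hline
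$ht$&1&1&0.5268&0.5357&0.6178&1.1692&$-10.20$\\
$Zt$&1&1&0.2795&0.7236&0.7250&1.8204&$-10.62$\\
$Wb$&0&$-1/2$&0.2171&$-0.7315$&2.2492&$-2.5444$&$-1.24$\\\hline
\end{tabular}
\end{table}

Eq.~(\ref{main}) becomes
\begin{equation}\label{thr}
\boxed{\ \frac{\delta\hat\sigma}{\hat\sigma}\Big|_{\beta\to0}
=\frac{m_t^2}{16\pi^2f^2}\big[-30.6+40.8\,x_L+30.1\,x_L^2+4\mathcal A\big].\ }
\end{equation}
By Eq.~(\ref{A}) and the bounds above, the bracket lies between $-29$ and $44$.
For every mirror spectrum it is negative for $x\le0.48$ and positive for
$x\ge0.54$.

Table~\ref{bench} shows the separate terms. At small $x$ the main effect is the
reduced top Yukawa coupling, which weakens the attraction from Higgs exchange. At
large $x$ the reduced axial $Zt\bar t$ coupling takes over, since it weakens the
negative $Z$ loop and triangle terms. At the point $f=500$ GeV, $M_3=1$ TeV,
$x=0.1$ of Ref.~\cite{yang}, the heavy loops give $+0.2\%$ and the total is
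$-1.8\%$. We show this point only for comparison, as LHC searches now require a
larger $f$ \cite{DMRS}.

\begin{table}[htbp]
\caption{Threshold correction for $V_{Hu}=1$ and $M_3=2f$. The five middle
columns are in units of $\zeta$.}\label{bench}
\begin{tabular}{c|cccc|c|cc}\hline
$x_L$&heavy&$h$ loop&$Z,W$ loops&$s$ channel&total&$f=0.5$ TeV&$f=1.5$ TeV\\\hline
0.1&2.6&$-26.9$&0.2&0.5&$-23.6$&$-1.8\%$&$-0.20\%$\\
0.5&1.6&$-20.4$&5.9&11.8&$-1.1$&$-0.1\%$&$-0.01\%$\\
0.7&1.3&$-22.0$&11.6&23.1&14.0&$+1.1\%$&$+0.12\%$\\\hline
\end{tabular}
\end{table}

\section{Conclusions}
\noindent We have derived the complete one-loop LHT correction to
$\gamma\gamma\to t\bar t$ at order $v^2/f^2$. The $++$ and $--$ modes are equally
sensitive to it. The mirror parameters act only through a bounded magnetic
moment, so the process says little about them. At threshold the largest terms
come from the shifted $ht\bar t$ and $Zt\bar t$ couplings, and the sign of the
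correction shows on which side of about $1/2$ the parameter $x_L$ lies.

We have not given a folded number for the complete correction. That requires a
numerical integration of $S_h$, $S_Z$ and $S_W$ above threshold, which need be
done only once for all LHT parameters. The top width and QCD binding effects are
also outside our one-loop treatment.

\begin{center}\textbf{Appendix: The renormalized loops on the top line}\end{center}
We set $m_t=1$. The fermion $F$ and the boson $B$ have masses $\mu,M$ and charges
$\rho_Fq,\rho_Bq$, with $\rho_F+\rho_B=1$. Loop integrals carry the measure
$d^dl/(i\pi^2)$.

\medskip\noindent(I) \emph{Arbitrary energy.}
Treat the photons as a source-free background with covariant momentum $\Pi$. In
the second-order formalism \cite{FGM} the fermion propagator is
$(\slashed\Pi+\mu)G$, with $G=(\slashed\Pi^2-\mu^2)^{-1}$. The scalar propagator
is $\mathcal D=(\Pi^2-M^2)^{-1}$. Let $O^\mu{}_\nu$ be $\Pi^2$ plus the spin term
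of a gauge boson, and let $\mathcal D^\mu{}_\nu$ be the inverse of $O-M^2$. The
one-photon vertices in $G$, $\mathcal D$ and $\mathcal D^\mu{}_\nu$ are $\rho q$
times
\[
2\varepsilon_i\cdot l+\omega_i,\qquad 2\varepsilon_i\cdot l,\qquad
2\varepsilon_i\cdot l+\Omega_i,\qquad
(\Omega_i)^\mu{}_\nu=2(k_i^\mu\varepsilon_{i\nu}-\varepsilon_i^\mu k_{i\nu}).
\]
The two-photon vertex is $-2\rho^2q^2\varepsilon_1\cdot\varepsilon_2$.

Since $O\Pi=\Pi\,\Pi^2$, the Proca operator $O-M^2-\Pi\Pi$ has the inverse
$\mathcal D^\mu{}_\nu-\Pi^\mu\mathcal D\Pi_\nu/M^2$. In the second term, move both
$\Pi$'s onto the fermion line and use the Dirac equation. This gives a scalar
loop with the couplings (\ref{gold}), plus terms in which the fermion propagator
is cancelled.

For a neutral boson the latter terms are removed by renormalization. For a
charged boson, which has $g_R=0$, they are a mass term
$-(g_L^2/2M^2)\,i\mathcal D(x,x)$ and a term containing the boson current. The
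current term drops out by Furry's theorem and $k_i^2=0$. The two-photon part of
the mass term is a scalar triangle. For $W$ it is the $A_0$ term of
Eq.~(\ref{Ts}), and for $W_H$ it is $\mathcal O(1/f^4)$.

The rest of the P-even self-energy is built from four products of a fermion line
and a boson line:
\[
K_e=G\cdot\mathcal D,\quad K_o=\slashed\Pi G\cdot\mathcal D,\quad
K_e^V=\gamma_\mu G\gamma^\nu\cdot\mathcal D^\mu{}_\nu,\quad
K_o^V=\gamma_\mu\slashed\Pi G\gamma^\nu\cdot\mathcal D^\mu{}_\nu .
\]
It equals the bracket of Eq.~(\ref{loop}) with $R\to K$, divided by $16\pi^2$.
From each $K$ subtract $c_0+c_1(\slashed\Pi-1)$, where $c_0$ and $c_1$ are its
on-shell value and slope at zero field. This removes all ultraviolet divergences.
Let $K^{(n)}$ be the $n$-photon part, $r=p-k_1$ and $S_r=(\slashed r-1)^{-1}$.
Then
\begin{gather}
T[K]=\langle K^{(2)}\rangle+\Big\{\big\langle qK^{(1)}S_re_2+qe_1S_rK^{(1)}
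+q^2e_1S_rK^{(0)}S_re_2\big\rangle+(1\leftrightarrow2)\Big\},\nonumber\\
R={\rm Re}\sum T[K]\,T_0^*\Big/\sum|T_0|^2 .\label{Rdef}
\end{gather}
This proves Eq.~(\ref{loop}) and defines the $R$'s at any energy, as integrals
over at most three Feynman parameters. We need $R_e^V$ only for $\rho_B=0$.

\medskip\noindent(II) \emph{Threshold.}
Now $p=p'$, $k_{1,2}=p\mp r$, $r^2=-1$ and $\eta_i=0$. The Born amplitude
vanishes for parallel linear polarizations, so we take them perpendicular. Then
$\slashed p,\slashed r,e_1,e_2$ anticommute and $\langle e_1e_2\rangle=0$. Every
term is a multiple of $\mathcal B=\langle e_1\slashed re_2\rangle$. The two
photon orderings contribute equally, and each gives $-q^2\mathcal B/2$ to $T_0$.
Real parts are understood below.

\emph{Integrals.} Let $\Delta_z=(1-w)\mu^2+wM^2-w(1-w)z-i0$, and define
\begin{gather}
\{b,b_1\}(z)=-\int_0^1dw\,\{1,w\}\ln\Delta_z,\qquad
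d=\frac{b(1)-b(-1)}2,\qquad Y=d+b'(1),\nonumber\\
\{C_F,C_B\}=\frac12\int_0^1dw\,\Big\{\frac1w,\frac1{1-w}\Big\}
\ln\frac{\Delta_{-1}}{\Delta_1},\qquad H=\frac{M^2C_B-\mu^2C_F}{M^2-\mu^2},\nonumber\\
D_F=\frac{\frac12\arcsin^2(1/\mu)-C_F}{1+M^2-\mu^2},\qquad
D_B=\frac{\frac12\arcsin^2(1/M)-C_B}{1+\mu^2-M^2}.\label{ints}
\end{gather}
The scalar triangles with one photon on $F$ or on $B$ are $-C_F$ and $-C_B$. A
bar will denote the average over $-1\le z\le1$. Integrating
$\partial_w\Delta_z\ln\Delta_z$ over $w$ gives
$2zb_1(z)=zb(z)+(M^2-\mu^2)[b(0)-b(z)]$. Using this, and doing the $z$ integral
first, we find
\begin{align}
\bar b&=1+b(1)-d-\mu^2C_F-M^2C_B,\nonumber\\
2\bar b_1&=1+b(1)-d+(M^2-\mu^2)d-2M^2C_B.\label{avg}
\end{align}

The box with both photons on $F$ has the denominators $N_0=l^2-M^2$,
$N_{1,3}=(l\pm p)^2-\mu^2$ and $N_2=(l+r)^2-\mu^2$. They satisfy
\begin{gather*}
2(1+M^2-\mu^2)=N_1+N_3-2N_0,\qquad 2\,l\cdot r=N_2-\tfrac12(N_1+N_3)+2,\\
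-|l_\perp|^2=\mu^2+N_2+\tfrac14(N_1-N_2)(N_3-N_2).
\end{gather*}
Since $\int1/(N_1N_2N_3)=-\frac12\arcsin^2(1/\mu)$, the first identity shows that
the scalar box is $D_F$. Let $X_F$ and $E_F$ be the boxes with numerators
$l\cdot r$ and $|l_\perp|^2$, and put $U_F=-\int1/(N_0N_1N_3)$. The other two
identities give
\begin{equation}\label{XE}
X_F=D_F+\tfrac12(C_F-U_F),\qquad E_F=\tfrac12(U_F+d)-\mu^2D_F .
\end{equation}
The same relations hold with $F\to B$ and $\mu\leftrightarrow M$.

In the box with one photon on each line, the sum of the fermion denominators
exceeds that of the boson denominators by $2(M^2-\mu^2)$. Its $|l_\perp|^2$
integral thus reduces to triangles:
\begin{equation}\label{Em}
E_m=(\bar b-2\bar b_1)/(M^2-\mu^2)=H-d .
\end{equation}

\emph{Self-energy and counterterms.} We have $S_r=-(\slashed r+1)/2$ and
$S_r^2=\slashed r/2$. The counterterms add $c_0+c_1$ to $R$. The insertion
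$K_e^{(0)}=b(-1)$ adds $-b(-1)$, while $K_o^{(0)}=b_1(-1)\slashed r$ adds
nothing. The totals are $2Y$ for $R_e$ and $2[b_1(1)+b_1'(1)]$ for $R_o$.

\emph{Vertices.} If $\bar uK^{(1)}=q\,\bar ue_1(n+n'\slashed r)$, the two vertex
diagrams together add $2(n+n')$ to $R$. Let $K_\Omega$ denote the terms of
$K_o^V$ that contain an $\Omega_i$. After the Feynman shift the mean fermion
momentum is $wp$ plus a multiple of $k_1$, and that multiple drops out. Hence
\begin{gather*}
K_e^{(1)}=-q\rho_FC_F\,\omega_1,\qquad
K_\Omega^{(1)}=4q\rho_B(C_B-d)\,\slashed pe_1\slashed r,\\
K_o^{(1)}=-q\big\{\bar b_1+\rho_F[b(1)-d-\bar b]\big\}e_1
-q\rho_Fd\,\slashed pe_1\slashed r .
\end{gather*}
The values of $n+n'$ for $\omega_1$, $e_1$ and $\slashed pe_1\slashed r$ are 2, 1
and 1.

\emph{Boxes.} A factor $\varepsilon_i\cdot l$ survives only when contracted with
the $\slashed l$ in $\slashed\Pi$. For $i\ne j$ the Dirac algebra gives
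\begin{gather*}
\langle\omega_1\omega_2\rangle=2\mathcal B,\qquad
\langle e_i\omega_j\rangle=\mathcal B,\\
\langle\gamma_\mu e_j\gamma^\nu\rangle(\Omega_i)^\mu{}_\nu=-4\mathcal B,\qquad
\langle\gamma_\mu\slashed r\gamma^\nu\rangle(\Omega_1\Omega_2)^\mu{}_\nu=-8\mathcal B .
\end{gather*}
Per ordering, the coefficients of $q^2\mathcal B$ are then
\begin{align*}
K_e:&\quad 2\rho_F^2D_F,\\
K_o:&\quad \rho_F^2[2(D_F-X_F)-2E_F+C_F]+\rho_F\rho_BE_m,\\
K_\Omega:&\quad -8\rho_B^2(X_B+E_B)-4\rho_F\rho_B(C_B-E_m).
\end{align*}
The triangles here come from the photon field in $\slashed\Pi$. The mixed box in
$K_\Omega$ also has a term $\slashed l\,\omega_j$. It vanishes because it is odd
under exchanging the two Feynman parameters on both lines. Each coefficient
enters $R$ multiplied by $-2$. By Eq.~(\ref{XE}), $U_F$ and $U_B$ cancel.

\emph{Sum.} The remaining parts of $K^V$ follow from $K$, because
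$\gamma_\mu(\cdots)\gamma^\mu$ multiplies an antisymmetric product of $0,1,2,3,4$
Dirac matrices by $4,-2,0,2,-4$. The $d$-dimensional remainder is local and is
removed by the subtraction. Let $R_1$ and $R_3$ be the parts of $R_o$ with one
and three matrices. Using Eqs.~(\ref{avg})--(\ref{Em}), we obtain
\begin{equation}\label{master}
\begin{aligned}
R_e&=2Y-4\rho_FC_F-4\rho_F^2D_F,\qquad R_e^V=8Y+16D_F\quad(\rho_B=0),\\
R_o&=R_1+R_3,\qquad R_o^V=-2R_1+2R_3+R_\Omega,\\
R_1&=(1+\mu^2-M^2)Y+\rho_F(1-2\mu^2C_F)-\rho_B(1-2M^2C_B),\\
R_3&=-2\rho_F\rho_BH-4\rho_F^2\mu^2D_F,\\
R_\Omega&=8\rho_B\big[2C_B-\rho_FH+2\rho_B(1-M^2)D_B\big].
\end{aligned}
\end{equation}

For Table~\ref{light}, let $L(z)=\sum_{n\ge0}z^{2n+1}/(2n+1)^2$. When $\mu=1$,
put $\cos\varphi=1-M^2/2$ and $\sinh\chi=M^2/2$. Factorizing $\Delta_{\pm1}$
gives
\begin{align*}
b(1)&=2-M^2\ln M-(\pi-\varphi)\sin\varphi,\\
b(-1)&=2-(1+e^{-\chi})\ln(1+e^{\chi})-(1-e^{\chi})\ln(1-e^{-\chi}),\\
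b'(1)&=-1+(M^2-1)\ln M+M^2(3-M^2)(\pi-\varphi)/(4\sin\varphi),\\
C_F&=\tfrac14[(\pi-\varphi)^2+\chi^2]-L(e^{-\chi}).
\end{align*}
When $\mu\to0$ with $M<1$, both $\mu^2C_F$ and $\mu^2D_F$ vanish, and
\[
b(z)=2-\ln M^2+(M^2/z-1)\ln|1-z/M^2|,\qquad H=C_B=\pi^2/4-L(M^2).
\]

\medskip\noindent(III) \emph{Heavy limit.}
Let $J_{mn}=\int_0^1dw\,w^m(1-w)^n/\Delta_0$. At leading order $d$, $b'(1)$ and
$E_m$ tend to $J_{11}$. By Eq.~(\ref{XE}), so do $\mu^2D_F$ and $M^2D_B$. Also
$C_F\to J_{01}$, $C_B\to J_{10}$ and $R_1\to4b_1'(0)=4J_{21}$. Thus
\begin{gather*}
R_e=4J_{11}-4\rho_FJ_{01},\qquad R_o=4J_{21}-4\rho_FJ_{11},\\
R_e^V=16J_{11},\qquad R_o^V=-8J_{21}-8\rho_FJ_{11}+16\rho_BJ_{20}.
\end{gather*}
By Eq.~(\ref{nu}), the expression (\ref{loop}) now equals $4a$. For a vector
boson with $g_R=0$ this gives
\begin{equation}\label{aL}
a=\frac{g_L^2}{16\pi^2M^2}\big[\rho_B\,\mathcal C(y)-\rho_F\,\mathcal N(y)\big],
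\qquad y=\mu^2/M^2 .
\end{equation}
In units of $\zeta$, the individual loops are as follows.
\begin{itemize}
\item The loops $W_Hd_H^i$ (with $\rho_B=\frac32$), $Z_Hu_H^i$ and $A_Hu_H^i$
give $|V_i|^2$ times $\frac34\mathcal C+\frac14\mathcal N$, $-\frac14\mathcal N$
and $-\frac1{20}\mathcal N$. The first two $\mathcal N$ terms cancel because
$M_{W_H}=M_{Z_H}$.
\item The loop $ZT_+$ has $y\to\infty$ and gives $-\frac56x^2$.
\item For $hT_+$ we have $R_o=-2/(3\mu^2)$ and $R_e=-2/\mu^2$. With
Eq.~(\ref{htT}) this gives $\frac16x^2-x(1-x)$.
\item For $A_HT_-$ we have $\mu g_L=g_R$, so $y_L=0$. Then
$16\pi^2a=g_R^2(6J_{11}-2J_{21}+yJ_{12})$, which gives $\frac45x\,\mathcal T$.
\end{itemize}
Their sum is Eq.~(\ref{A}). Only the expansion of $D_B$ required $M\gg1$; the
others need only $\mu\gg1$. Since $D_B$ occurs only in $R_o^V$ and vanishes as
$\mu\to\infty$, the limit $4\mathcal A_H\to\frac{11}6$ holds at threshold for any
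fixed boson masses.

\medskip\noindent(IV) \emph{Checks.}
First, take $\mu=\rho_F=1$, $g_L=g_R=e$ and $M\to0$. Then $Y\to\ln(2/M)-1$,
$C_F\to\pi^2/8$ and $D_F\to\pi/(2M)-\frac12[1+\ln(2/M)]$. Eqs.~(\ref{loop}) and
(\ref{master}) give
\[
\frac{2\alpha}{M}-\frac\alpha\pi\Big(5-\frac{\pi^2}4\Big).
\]
This is the Coulomb term plus the known correction to parapositronium decay
\cite{HB}.

Second, all terms quadratic in the charges cancel in the heavy limit, as they
must for a magnetic moment. The functions in Eq.~(\ref{aL}) are the known
one-loop dipole functions \cite{lev}. In the notation of Ref.~\cite{AIJ},
$\mathcal C=2F_W$ and $\mathcal N=-4F_Z$.

Third, with SM couplings Eq.~(\ref{Ts}) gives $-3m_t^2/(16v^2)\simeq-9\%$ at
threshold. This agrees in sign and size with Ref.~\cite{DDS}.

\end{document}
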